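\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Detecting Induced 4-Cycles in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The induced 4-cycle is one of the smallest patterns whose detection time is not understood. We give a randomized algorithm that detects it in an $m$-edge graph in $\tO(m^{(4\omega+3)/(2\omega+4)})$ time, where $\omega$ is the matrix multiplication exponent. This is $O(m^{1.412})$ for $\omega\le 9/4$, and $\tO(m^{11/8})$ if $\omega=2$. The previous algorithm, due to Vassilevska Williams, Wang, Williams and Yu (2015), has exponents $1.455$ and $7/5$ in these two cases. We also show that the optimal exponent for combinatorial algorithms is exactly $3/2$, assuming the Boolean Matrix Multiplication hypothesis.
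\end{abstract}

\section{Introduction}

Many graph classes are defined by forbidding a few small induced subgraphs, so recognizing them amounts to detecting these patterns. The 4-cycle is a basic example: chordal graphs, split graphs and interval graphs all exclude it. Its complexity has been raised as an open problem several times \cite{EHSS11,DV22,AAF25}. This paper studies it as a function of the number of edges.

The input is an undirected simple graph $G=(V,E)$ with $m$ edges and no isolated nodes. An \emph{induced 4-cycle} is a cycle $a-b-c-d-a$ on four distinct nodes with $ac,bd\notin E$. The task is to decide whether $G$ has one.

\paragraph*{Known results on induced 4-cycle detection.}
Alon, Yuster and Zwick \cite{AYZ97} detect a 4-cycle that need not be induced in $O(m^{4/3})$ time, and a triangle in $O(m^{2\omega/(\omega+1)})$ time.\footnote{We write as if $n\times n$ integer matrices can be multiplied with $O(n^\omega)$ operations. If the infimum defining $\omega$ is not attained, an arbitrarily small $\eps>0$ should be added to the exponents. Our proofs use only the classical bound $\omega<2.38$. Numerical values use the recent bound $\omega\le 9/4$ \cite{Ope26,Li26}. The notation $\tO$ hides polylogarithmic factors.} The first bound exploits the fact that a dense graph must contain a 4-cycle. This fails for induced cycles, as a clique shows.

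Vassilevska Williams, Wang, Williams and Yu \cite{VWWY15} detect an induced 4-cycle with a randomized algorithm that runs in $\tO(n^\omega)$ time on $n$-node graphs, or in
\[
\tO\bigl(m^{(4\omega-1)/(2\omega+1)}\bigr)
\]
time on $m$-edge graphs. The latter algorithm counts all 4-cycles of a random subgraph, and has the same exponent as the Yuster--Zwick algorithm for directed 4-cycles \cite{YZ04}. To our knowledge this bound has not been improved.

Abboud, Akmal and Fischer \cite{AAF25} gave a deterministic $O(n^{2.84})$-time algorithm that is \emph{combinatorial}, in the usual informal sense of avoiding fast matrix multiplication. They asked whether $O(m^{4/3})$ time is possible, and also asked for faster combinatorial and deterministic algorithms on sparse graphs \cite[Open Problem 2 and the discussion after it]{AAF25}.

\paragraph*{Our results.}
Our main result improves the sparse bound of \cite{VWWY15}, whatever the value of $\omega$.

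\begin{theorem}[Detect an induced 4-cycle]\label{thm:main}
There is a randomized algorithm that decides whether an $m$-edge graph has an induced 4-cycle in
\[
\tO\bigl(m^{(4\omega+3)/(2\omega+4)}\bigr)
\]
time. A positive answer is always correct, and an existing cycle is missed with probability at most $1/\poly(m)$.
\end{theorem}

The exponents compare as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\omega=9/4$ & $\omega=2$\\
\hline
Induced 4-cycle \cite{VWWY15} & $16/11\approx1.455$ & $7/5$\\
Induced 4-cycle, Theorem~\ref{thm:main} & $24/17\approx1.412$ & $11/8$\\
Triangle \cite{AYZ97} & $18/13\approx1.385$ & $4/3$\\
\hline
\end{tabular}
\end{center}

For combinatorial algorithms we determine the exponent. The Boolean Matrix Multiplication (BMM) hypothesis says that no combinatorial algorithm, even a randomized one, multiplies $n\times n$ Boolean matrices in $O(n^{3-\eps})$ time for a constant $\eps>0$.

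\begin{theorem}[Combinatorial algorithms]\label{thm:comb}
A randomized combinatorial algorithm detects an induced 4-cycle in $\tO(m^{3/2})$ time. Under the BMM hypothesis, no combinatorial algorithm does so in $O(m^{3/2-\eps})$ time for a constant $\eps>0$.
\end{theorem}

The upper bound follows from the method of \cite{VWWY15}; our contribution is the short reduction that gives the lower bound. Thus, under the hypothesis, induced 4-cycles are combinatorially easier than triangles in terms of $n$ \cite{AAF25}, but not in terms of $m$.

The proof of Theorem~\ref{thm:main} centers on cycles $y-u-v-x-y$ in which $x,y$ have high degree and $u,v$ have low degree. Given a path $u-v-x$, we want to count the high-degree common neighbors of $u$ and $x$ without scanning the neighbors of $u$. We cover the edges between high-degree nodes by stars. Each star has its leaves in a clique, and its center is adjacent to a node that we call the \emph{anchor} of that clique. If $u$ is not adjacent to the anchor, then the stars of this clique centered at neighbors of $u$ are nested, so binary search counts those containing $x$. The main work is to find a cover with few stars in which each node lies in few cliques. We build on two earlier ideas: extracting cliques and using the nested neighborhoods between them \cite{GHS02,AAF25}, and counting modulo a small prime in a random subgraph \cite{VWWY15}.

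Theorem~\ref{thm:main} does not reach the exponent $4/3$, even if $\omega=2$. That part of the question of \cite{AAF25} remains open, as does derandomization.

\paragraph*{Further related works.}
Dalirrooyfard and Vassilevska Williams \cite{DV22} derived an $m^{4/3-o(1)}$ lower bound from the 3-uniform hyperclique hypothesis, which has recently been refuted \cite{CIMY26}. Linear relations among the counts of four-node subgraphs were used algorithmically by Kloks, Kratsch and M\"uller \cite{KKM00}. Algorithms that find either an induced 4-cycle or a second pattern appear in \cite{EHSS11,DV22}. Algorithms that become faster when the input has many copies of the pattern appear in \cite{CEVW26}.

\section{Algorithm for Cycles with Two Adjacent High Nodes}\label{sec:core}

We write $N(x)$ for the set of neighbors of $x$, and $N[x]=N(x)\cup\{x\}$. Degrees always refer to the input graph. After sorting the adjacency lists, an adjacency test takes $O(\log m)$ time. Assume $m\ge4$, and set
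\[
t=\bigl\lceil m^{(3-\omega)/(2\omega+4)}\bigr\rceil,\qquad
\delta=\bigl\lceil m^{(3\omega-4)/(2\omega+4)}\bigr\rceil,\qquad
\Delta=t\delta .
\]
The running time claimed in Theorem~\ref{thm:main} is $\tO(m\Delta)$. Comparing exponents gives
\begin{equation}\label{eq:par}
\sqrt m\le t\Delta,\qquad t^3=O(\Delta),\qquad t\,(m/\Delta)^\omega=O(m\Delta),\qquad \delta^{\omega-2}=O(t^2).
\end{equation}
The second relation uses $\omega\ge2$. The last uses $3\omega^2-8\omega+2\le0$, which holds for $2\le\omega\le2.38$.

Partition the nodes into \emph{low}, \emph{medium} and \emph{high} nodes:
\[
L=\{x:\deg x\le\delta\},\qquad M=\{x:\delta<\deg x\le\Delta\},\qquad H=\{x:\deg x>\Delta\}.
\]
Then $|H|\le2m/\Delta\le2t^2\Delta$. An \emph{$LLHH$-cycle} is a 4-cycle whose nodes belong to $L,L,H,H$ in cyclic order. We define \emph{$LHLH$-cycles} in the same way.

We say that an algorithm \emph{detects} a kind of cycle if it answers no when there is none, and answers yes with probability $1-1/\poly(m)$ otherwise. It suffices to achieve constant success probability and a bound on the expected time. We can then stop each run after a large constant times that bound, answering no, and repeat $O(\log m)$ times.

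This section proves the following lemma. The remaining cycles are handled in Section~\ref{sec:all}.

\begin{lemma}\label{lem:core}
Suppose that no induced 4-cycle of $G$ has three or more high nodes. Then an induced $LLHH$-cycle can be detected in $\tO(m\Delta)$ time.
\end{lemma}

We assume the hypothesis of Lemma~\ref{lem:core} for the rest of the section. It is used through two known observations \cite{GHS02,AAF25}.

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item[(a)] If $x\in H$ and $z\notin N[x]$, then $N(x)\cap N(z)\cap H$ is a clique.
\item[(b)] If $K\subseteq H$ is a clique and $y,y'\in H$ are adjacent, then one of $N[y]\cap K$ and $N[y']\cap K$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), two nonadjacent members $y,y'$ would give an induced cycle $x-y-z-y'-x$ with at least three high nodes. If (b) fails, choose $x\in K\cap N[y]\setminus N[y']$ and $x'\in K\cap N[y']\setminus N[y]$. These nodes differ from each other and from $y,y'$. Hence $x-y-y'-x'-x$ is an induced cycle in $H$.
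\end{proof}

We also need a standard fact, which plays the same role in \cite{VWWY15}.

\begin{lemma}\label{lem:poly}
A nonzero multilinear polynomial of degree at most four, over any field, is nonzero at a uniformly random $0/1$ point with probability at least $1/16$.
\end{lemma}

\begin{proof}
Choose a monomial of maximum degree and fix all variables outside it. Its coefficient does not change. What remains is a nonzero multilinear polynomial in at most four variables, and it is nonzero at some $0/1$ point.
\end{proof}

The algorithm has two stages. Section~\ref{sec:stage1} covers the edges of $G[H]$ by stars, and Section~\ref{sec:stage2} uses the cover to count cycles modulo 2. The bounds on the size of the cover are proved in Section~\ref{sec:bound}.

\subsection{Stage I: Compute a Cover}\label{sec:stage1}

We use the following objects.
\begin{itemize}
\item An \emph{anchored clique} $\kappa$ consists of a nonempty clique $K_\kappa\subseteq H$ and a node $r_\kappa\in H$, its \emph{anchor}. The anchor need not lie in the clique.
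\item A \emph{star} is a pair $(y,\kappa)$ with $y\in N(r_\kappa)\cap H$. It \emph{covers} the edges $yx$ with $x\in N(y)\cap K_\kappa$.
\item A \emph{cover} is a list of anchored cliques together with a set of stars on them, such that every edge of $G[H]$ is covered at least once. Different entries of the list are treated as different anchored cliques.
\end{itemize}
We measure a cover by three quantities:
\[
\cost=\sum_{\text{stars }(y,\kappa)}\bigl(\deg y+|K_\kappa|\bigr),\qquad
\load(x)=\bigl|\{\kappa:x\in K_\kappa\}\bigr|,\qquad
\vol(r)=\sum_{\kappa:\,r_\kappa=r}|K_\kappa| .
\]

\begin{lemma}\label{lem:cover}
In expected time $\tO(m\Delta)$ we can compute a cover such that $\Ex[\cost]=\tO(m\Delta)$, and such that $\Ex[\load(x)]=\tO(t)$ and $\Ex[\vol(x)]=\tO(t)$ for every $x\in H$.
\end{lemma}

The construction classifies the high nodes in two ways. The \emph{degree class} of $x$ is $\lfloor\log_2\deg x\rfloor$; there are at most $\lambda=\lceil\log_2(2m)\rceil$ classes. The two \emph{sides} of $H$ consist of the nodes of degree at most $\sqrt m$ and the nodes of larger degree. Let $N^*[x]$ be the set of nodes of $N[x]\cap H$ on the same side as $x$. Fewer than $2\sqrt m$ nodes have degree above $\sqrt m$, so for all $x,r\in H$,
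\begin{equation}\label{eq:side}
|N^*[x]|\le3\sqrt m\le3t\Delta,\qquad\text{and}\qquad r\in N^*[x]\iff x\in N^*[r].
\end{equation}

Put $\Delta'=8\Delta+128\lambda t^3$, which is $\tO(\Delta)$ by \eqref{eq:par}. We maintain a set $F$ of edges, initially all edges of $G[H]$. An edge is removed from $F$ only when it has been covered. While $F$ is nonempty, we run a \emph{round} consisting of the following four steps.

\paragraph*{Step 1: Remove nodes with few remaining edges.}
Create the anchored clique $(\{x\},x)$ for every $x\in H$. While some node $y$ is incident to between $1$ and $\Delta'$ edges of $F$, create the star $(y,(\{x\},x))$ for each such edge $yx$, and remove these edges from $F$.

\paragraph*{Step 2: Form blocks.}
For each node $y$, put its $F$-neighbors in uniformly random order. Cut this list into \emph{blocks} of exactly $\Delta$ nodes, leaving fewer than $\Delta$ nodes over. Test all pairs within each block for adjacency. A block is \emph{dense} if it contains at most $\Delta^2/16$ nonadjacent pairs, and \emph{sparse} otherwise.

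In each dense block we find a large clique. The numbers of non-neighbors within the block sum to at most $\Delta^2/8$. Hence at least $\Delta/2$ of its nodes have at most $\Delta/4$ non-neighbors in it. If these nodes are pairwise adjacent, we take them. Otherwise, two of them are nonadjacent and have at least $\Delta/2$ common neighbors in the block, which form a clique by Lemma~\ref{lem:struct}(a). In either case we restrict the clique to the side containing more of it. The result is the \emph{core} of the block: a clique of at least $\Delta/4$ nodes, all on one side.

\paragraph*{Step 3: Cover edges in dense blocks.}
We first build a family $\mathcal Z$ of disjoint cliques, starting from the empty family. Go through the cores. If at least $\Delta/8$ nodes of the current core lie outside $\bigcup\mathcal Z$, add the set of these nodes to $\mathcal Z$. In the end every core has at least $\Delta/8$ nodes in $\bigcup\mathcal Z$, each member of $\mathcal Z$ lies on one side, and
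\begin{equation}\label{eq:Z}
|\mathcal Z|\le8|H|/\Delta\le16t^2 .
\end{equation}

Next, sample $R\subseteq H$ by taking each node independently with probability $1/\Delta$. For all $r\in R$ and $Z\in\mathcal Z$ with $Z\cap N^*[r]\ne\varnothing$, create the anchored clique $(Z\cap N^*[r],r)$.

Consider each dense block whose core $Q$ meets $R$, and let $y$ be the node whose neighbors form this block. Choose one $r\in Q\cap R$. Create the star $(y,\kappa)$ for every anchored clique $\kappa$ just created with anchor $r$. Since $Q\subseteq N^*[r]$, these stars cover all edges from $y$ to $Q\cap\bigcup\mathcal Z$. Remove those edges from $F$.

\paragraph*{Step 4: Cover edges using sparse blocks.}
For every sparse block of a node $y$ and every nonadjacent pair $\{x,x'\}$ in it, append $y$ to a list indexed by $\{x,x'\}$ and the degree class of $y$. The blocks of $y$ are disjoint, so no list contains $y$ twice. Each list is a clique by Lemma~\ref{lem:struct}(a).

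We now form disjoint \emph{clusters}, starting with none in each round. Go through the lists. While the current list has at least $t$ unclustered nodes, make $t$ of them a new cluster. Each cluster is a clique of $t$ nodes from one degree class. In the end, every list has fewer than $t$ unclustered nodes.

For every cluster $X$ and every $r\in X$, create the anchored clique $(X,r)$. If $y$ has a neighbor in $X$, then to \emph{attach $y$ to $X$} means to create the star $(y,(X,r))$ for one $r\in N(y)\cap X$. This star covers all edges from $y$ to $X$. Attach every clustered node to its own cluster, which is possible as $t\ge2$.

Let $w_X$ be the largest degree in $X$. For each unordered pair of clusters $X,Y$ joined by $e_{XY}\ge1$ edges of $G$, define
\[
\theta=\sqrt{e_{XY}\,w_Y/w_X},\qquad
Y'=\{y\in Y:|N(y)\cap X|>\theta\},\qquad
X'=\bigcup_{y\in Y\setminus Y'}\bigl(N(y)\cap X\bigr).
\]
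Attach the nodes of $Y'$ to $X$, and the nodes of $X'$ to $Y$. Every edge between $X$ and $Y$ has an endpoint in $X'\cup Y'$, and is therefore covered. Finally, remove from $F$ all edges whose endpoints are both clustered.

\subsection{Stage II: Count Cycles Modulo 2}\label{sec:stage2}

We now prove Lemma~\ref{lem:core}, assuming Lemma~\ref{lem:cover}. Compute a cover, and for every $x\in H$ store the anchored cliques containing it. For every star $(y,\kappa)$, compute $|N[y]\cap K_\kappa|$; this takes $\tO(\cost)$ time in total.

\emph{Select} each node and each star independently with probability $1/2$. A \emph{candidate} is a tuple $(\sigma,u,v,x)$ such that:
\begin{itemize}
\item $\sigma=(y,\kappa)$ is a star and $x\in N(y)\cap K_\kappa$;
\item $u,v\in L$ and $yu,uv,vx\in E$;
\item $\sigma,u,v,x$ are all selected (the node $y$ need not be).
\end{itemize}
A candidate describes the cycle $y-u-v-x-y$, whose possible chords are $ux$ and $vy$. Let $I$ be the number of candidates with neither chord.

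If $G$ has no induced $LLHH$-cycle, then $I=0$. Suppose it has one. The edge between its high nodes is covered by some star, so the cycle gives a chordless candidate whenever four particular objects are selected. View $I$ as a polynomial over $\mathbb F_2$ in the selection bits $\xi$. Every chordless tuple contributes the monomial $\xi_\sigma\xi_u\xi_v\xi_x$. The monomial determines the tuple, because $u$ is the only one of its two low nodes that is adjacent to $y$. The polynomial is therefore nonzero, and by Lemma~\ref{lem:poly}, $I$ is odd with probability at least $1/16$.

It remains to compute the parity of $I$. Let $A$ count the candidates with $ux\notin E$, let $B$ count those with $vy\in E$, and let $D$ count those with both chords. Then $A=I+(B-D)$. Exchanging $u$ and $v$ pairs up the candidates with both chords, so $D$ is even. Hence
\[
I\equiv A-B\pmod 2 .
\]

\paragraph*{Computing $B$.}
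Fix an edge $vy$ with $v\in L$ selected and $y\in H$. The choice of $u$ and the choice of $(x,\kappa)$ do not constrain each other. So this edge contributes the product of two numbers:
\begin{itemize}
\item the number of selected $u\in N(v)\cap N(y)\cap L$;
\item the number of pairs $(x,\kappa)$ such that $x\in N(v)\cap N(y)\cap K_\kappa$ is selected and $(y,\kappa)$ is a selected star.
\end{itemize}
We obtain both by scanning $N(v)$ and, for each high node in it, the anchored cliques containing that node. This takes $\tO\bigl(\delta+\sum_{x\in N(v)\cap H}\load(x)\bigr)$ time, which is $\tO(\delta t)=\tO(\Delta)$ in expectation. There are at most $m$ edges to consider.

\paragraph*{Computing $A$.}
For selected nodes $u\in L$ and $x\in H\setminus N(u)$, let $p_u(x)$ be the number of their selected common neighbors in $L$. Let $O_{u,\kappa}$ be the set of $y\in N(u)$ for which $(y,\kappa)$ is a selected star. Then
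\begin{equation}\label{eq:A}
A=\sum_{u,x}p_u(x)\sum_{\kappa:\,x\in K_\kappa}|O_{u,\kappa}\cap N(x)| .
\end{equation}
There are at most $\sum_{v\in L}(\deg v)^2\le2m\delta$ paths $u-v-x$ with $v\in L$. Enumerating them gives all nonzero values $p_u(x)$. We build all nonempty sets $O_{u,\kappa}$ in $\tO(\cost)$ time, by scanning $N(y)$ for every selected star $(y,\kappa)$. The terms of \eqref{eq:A} with $O_{u,\kappa}\ne\varnothing$ fall into two cases.

\begin{itemize}
\item Case 1: $r_\kappa\in N(u)$.

We precompute $|O_{u,\kappa}\cap N(x)|$ for all $x\in K_\kappa$ by testing every pair in $O_{u,\kappa}\times K_\kappa$. Since $|O_{u,\kappa}|\le\delta$, the total number of tests is at most
\[
\delta\sum_{u\in L}\ \sum_{r\in N(u)\cap H}\vol(r).
\]
Its expectation is $\tO(m\delta t)=\tO(m\Delta)$. Each term then takes one lookup.

\item Case 2: $r_\kappa\notin N(u)$.

The nodes of $O_{u,\kappa}$ are high common neighbors of the distinct nonadjacent nodes $r_\kappa$ and $u$. By Lemma~\ref{lem:struct}(a) they form a clique. By Lemma~\ref{lem:struct}(b), the sets $N[y]\cap K_\kappa$ for $y\in O_{u,\kappa}$ form a chain under inclusion. Sort $O_{u,\kappa}$ once, by decreasing size of these sets. A node $x\in K_\kappa\setminus N(u)$ is not itself in $O_{u,\kappa}$, so its neighbors in $O_{u,\kappa}$ form a prefix of the sorted list. Each term then takes one binary search.
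\end{itemize}

Each pair $(u,x)$ with $p_u(x)>0$ requires $\load(x)$ terms. These pairs belong to a set of at most $2m\delta$ pairs that does not depend on the random choices. So the expected number of terms is $\tO(m\delta t)=\tO(m\Delta)$.

Thus we obtain the parity of $I$ in expected time $\tO(m\Delta)$, and we answer yes if it is odd. This proves Lemma~\ref{lem:core}, given Lemma~\ref{lem:cover}.

\subsection{Bounding the Size of the Cover}\label{sec:bound}

We show that each round is cheap, and that it removes a constant fraction of $F$ in expectation. In the next two lemmas, expectations are conditioned on all earlier rounds.

\begin{lemma}\label{lem:round}
In expectation, one round takes $\tO(m\Delta)$ time, adds $\tO(m\Delta)$ to the cost, and adds $O(t)$ to the load and to the volume of each node.
\end{lemma}

\begin{proof}
\emph{Step 1.} Each node receives at most $\Delta'$ stars, so the cost grows by $O(m\Delta')$. Every load and volume grows by one.

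\emph{Step 2.} There are at most $2m/\Delta$ blocks, and each takes $\tO(\Delta^2)$ time. We claim that every node $y$ has at most $3t$ dense blocks in expectation. Let $d$ be its number of $F$-neighbors, and assume $d\ge\Delta$, since otherwise it has no block. These neighbors span at most $m$ edges of $G$. Each block is a uniformly random $\Delta$-subset of them, so its expected number of edges is at most $\binom\Delta2m/\binom d2$. A dense block has at least $\frac12\binom\Delta2$ edges. By Markov's inequality, a block is dense with probability at most $2m/\binom d2\le8m/d^2$. The expected number of dense blocks of $y$ is therefore at most
\[
\min\Bigl\{\frac d\Delta,\ \frac{8m}{d\Delta}\Bigr\}\le\frac{\sqrt{8m}}{\Delta}\le3t .
\]

\emph{Step 3.} The members of $\mathcal Z$ are disjoint. Hence $\load(x)$ grows by at most $|R\cap N^*[x]|$. Similarly, $\vol(r)$ grows by at most $|N^*[r]|$ if $r\in R$, and does not grow otherwise. By \eqref{eq:side}, both increases are at most $3t$ in expectation.

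By \eqref{eq:Z}, a dense block of $y$ creates at most $16t^2$ stars. Their cliques have total size at most $3t\Delta\le3t\deg y$. So the block adds $O(t^2\deg y)$ to the cost. By the claim above, the expected total is $O(t^3\sum_y\deg y)$, which is $O(m\Delta)$ by \eqref{eq:par}.

\emph{Step 4.} Every load and volume grows by at most $t$. A star centered at $y$ costs $\deg y+t\le2\deg y$. Attaching nodes to their own clusters therefore costs $O(m)$.

Consider a pair of clusters $X,Y$. Clearly $|Y'|\le e_{XY}/\theta$. By Lemma~\ref{lem:struct}(b), the sets $N(y)\cap X$ for $y\in Y$ form a chain. So $X'$ is the union of a chain of sets of size at most $\theta$, and $|X'|\le\theta$. The stars for this pair cost at most
\[
2\bigl(w_Y\,e_{XY}/\theta+w_X\theta\bigr)=4\sqrt{e_{XY}\,w_Xw_Y}.
\]
The $t$ nodes of a cluster $X$ all have degree at least $w_X/2$, and the clusters are disjoint. Thus $\sum_Xw_X\le4m/t$. Also $\sum_{\{X,Y\}}e_{XY}\le m$. The Cauchy--Schwarz inequality gives
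\[
\sum_{\{X,Y\}}\sqrt{e_{XY}\,w_Xw_Y}\ \le\ \sqrt m\,\sum_Xw_X\ \le\ \frac{4m^{3/2}}t\ \le\ 4m\Delta .
\]

\emph{Time.} The cores have total size $O(m)$, and the anchored cliques of Step 3 are found by scanning $N[r]$ for $r\in R$. The lists of Step 4 have total size $O(m\Delta)$, and each is scanned once. The anchored cliques of Step 4 have total size at most $t|H|=O(m)$. All sets $X'$ and $Y'$ are found in $\tO(m)$ time by grouping the edges according to their clusters. Writing down the stars takes time at most proportional to their cost, up to logarithmic factors.
\end{proof}

\begin{lemma}\label{lem:progress}
In expectation, one round removes at least a $1/108$ fraction of the edges of $F$.
\end{lemma}

\begin{proof}
Step 1 only removes edges, so it suffices to prove the claim for the set $F_0$ that remains after it. Suppose $n_0$ nodes are incident to $F_0$. Each has more than $\Delta'$ edges in $F_0$, so $n_0\Delta'\le2|F_0|$. Also $n_0\le|H|\le2t^2\Delta$.

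View each edge $yx\in F_0$ as two \emph{half-edges} $(y,x)$ and $(x,y)$. We say that $(y,x)$ lies in the block of $y$ containing $x$, if there is one. Call $(y,x)$ \emph{lost} if it lies in no block, or if it lies in a sparse block and $y$ is unclustered.

At most $n_0\Delta$ half-edges lie in no block. To count the other lost half-edges, note that Step 4 has at most $\lambda n_0^2/2$ lists, each ending with fewer than $t$ unclustered nodes. Every sparse block of an unclustered node puts that node in more than $\Delta^2/16$ lists. So there are at most $8\lambda tn_0^2/\Delta^2$ such blocks, and they contain at most
\[
8\lambda tn_0^2/\Delta\le16\lambda t^3n_0
\]
half-edges. The total number of lost half-edges is at most
\[
n_0(\Delta+16\lambda t^3)=n_0\Delta'/8\le|F_0|/4 .
\]

Let $a$ be the number of half-edges in dense blocks. Let $b$ be the number of edges of $F_0$ with both endpoints clustered. An edge with no lost half-edge contributes to $a$ or to $b$. Hence $a+b\ge3|F_0|/4$.

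Fix the blocks. This determines $a$ and $b$, while $R$ is still random. Step 4 ensures that the $b$ edges are removed. Each core meets $R$ with probability at least $1-e^{-1/4}>1/5$, and in that case Step 3 removes at least one eighth of the half-edges in its block. So Step 3 removes at least $a/40$ half-edges, and thus at least $a/80$ edges, in expectation. The expected number of edges removed from $F_0$ is at least
\[
\max\{a/80,\ b\}\ge(a+b)/81\ge|F_0|/108 .\qedhere
\]
\end{proof}

By Lemma~\ref{lem:progress}, round $i+1$ takes place with probability at most $m(107/108)^i$. The expected number of rounds is therefore $O(\log m)$. Multiply the bounds of Lemma~\ref{lem:round} by the probability that each round takes place, and sum over the rounds. This proves Lemma~\ref{lem:cover}.

\section{Algorithm for All Induced 4-Cycles}\label{sec:all}

Call a set of four nodes \emph{special} if it has two low nodes and two high nodes. Cycles on other sets can be handled by the counting method of \cite{VWWY15}.

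\begin{lemma}\label{lem:nonspecial}
In any graph $G$, an induced 4-cycle whose node set is not special can be detected in $\tO(m\Delta)$ time.
\end{lemma}

\begin{proof}
For a set $S$ of four nodes, let $q(S)$ be the number of 4-cycles in $G[S]$, induced or not. Let $s(S)$ be the number of edges of $G[S]$ whose endpoints are both adjacent to the other two nodes. The pair $(q(S),s(S))$ equals $(1,0)$ if $G[S]$ is a 4-cycle, $(1,1)$ if it has five edges, $(3,6)$ if it is a clique, and $(0,0)$ otherwise. So the number of induced 4-cycles on non-special sets is congruent modulo 3 to
\begin{equation}\label{eq:mod3}
\sum_{S\text{ not special}}\bigl(q(S)-s(S)\bigr).
\end{equation}
Keep each node independently with probability $1/2$, without changing its membership in $L$, $M$ or $H$. We evaluate \eqref{eq:mod3} on the subgraph induced by the kept nodes, and answer yes if the result is nonzero modulo 3. If a cycle of the required kind exists, this happens with probability at least $1/16$ by Lemma~\ref{lem:poly}. Otherwise it never happens.

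The rest of the proof refers to this subgraph. For $P\in\{L,M,H\}$ and distinct nodes $a,c$, let $g_P(a,c)$ be their number of common neighbors in $P$. We compute three tables.
\begin{enumerate}
\item All nonzero values of $g_L$ and $g_M$. We enumerate the $O(m\Delta)$ two-edge paths whose middle node is not high.
\item The values $g_H(a,c)$ for $a\in M\cup H$ and $c\in H$. This is a product of a $(2m/\delta)\times(2m/\Delta)$ matrix and a $(2m/\Delta)\times(2m/\Delta)$ matrix. It splits into $O(t)$ square products, which take $\tO(m\Delta)$ time by \eqref{eq:par}.
\item The values $g_H(a,c)$ for edges $ac$ with $a\notin H$. For each such edge we scan the at most $\Delta$ neighbors of $a$.
\end{enumerate}

For a type $\tau=(P_1,P_2,P_3,P_4)\in\{L,M,H\}^4$, let $n_\tau$ be the number of tuples in $P_1\times P_2\times P_3\times P_4$ that form a 4-cycle in this order. Then
\begin{equation}\label{eq:type}
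n_\tau=\sum_{a\in P_1,\ c\in P_3,\ a\ne c}g_{P_2}(a,c)\,\bigl(g_{P_4}(a,c)-[P_2=P_4]\bigr),
\end{equation}
where the bracket is $1$ if $P_2=P_4$ and $0$ otherwise. Let $n'_\tau$ be the same sum restricted to $ac\in E$. The quantity \eqref{eq:mod3} equals $\sum_\tau(n_\tau/8-n'_\tau/4)$, where $\tau$ ranges over the types that are not permutations of $(L,L,H,H)$.

The tables give $g_L,g_M,g_H$ for every edge, so each $n'_\tau$ takes $\tO(m)$ time. The number $n_\tau$ does not change when $\tau$ is rotated, and there are two cases.
\begin{itemize}
\item Case 1: Some pair of opposite positions contains no $H$.

Rotate so that these are $P_2$ and $P_4$. Then \eqref{eq:type} is evaluated by scanning the first table.

\item Case 2: Both pairs of opposite positions contain an $H$.

As $\tau$ is not a permutation of $(L,L,H,H)$, one of the two pairs contains no $L$. Rotate so that $P_1\in\{M,H\}$ and $P_3=H$. Then \eqref{eq:type} has $O(t(m/\Delta)^2)=O(m\Delta)$ terms, all given by the first two tables.\qedhere
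\end{itemize}
\end{proof}

In a graph with $n$ nodes, squaring the adjacency matrix gives the sum of $q(S)-s(S)$ over \emph{all} four-node sets. The same argument then detects an induced 4-cycle in $\tO(n^\omega)$ time, with one-sided error. This is the dense algorithm of \cite{VWWY15}. We use it on small neighborhoods to handle the last kind of cycle.

\begin{lemma}\label{lem:alt}
There is an $\tO(m\Delta)$-time algorithm that answers no if $G$ has no induced 4-cycle, and answers yes with probability $1-1/\poly(m)$ if $G$ has an induced $LHLH$-cycle.
\end{lemma}

\begin{proof}
For distinct nonadjacent $x,y\in H$, let $W_{x,y}=N(x)\cap N(y)\cap L$. We build all nonempty sets $W_{x,y}$ by enumerating the two-edge paths through low nodes. Their total size is $O(m\delta)$. Two nonadjacent nodes in one of these sets give an induced 4-cycle.

Sample $T\subseteq L$ by taking each node independently with probability $1/t$. Run the following tests, and answer yes if any of them finds a nonadjacent pair or a cycle.
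\begin{enumerate}
\item For each set $W_{x,y}$ of size at most $t$, test all its pairs.
\item For each larger set $W_{x,y}$ that meets $T$, choose one $h\in W_{x,y}\cap T$ and test it against all other nodes of the set.
\item For each $h\in T$, run the dense algorithm on $G[N(h)]$.
\end{enumerate}
The first two tests take $\tO(m\delta t)=\tO(m\Delta)$ time. By \eqref{eq:par}, the expected time of the third is
\[
\tO\Bigl(\frac1t\sum_{h\in L}(\deg h)^\omega\Bigr)=\tO\bigl(m\delta^{\omega-1}/t\bigr)=\tO(m\Delta).
\]

Suppose $u-x-v-y-u$ is an induced cycle with $u,v\in L$ and $x,y\in H$. If $|W_{x,y}|\le t$, the first test succeeds. Otherwise $W_{x,y}$ meets $T$ with probability at least $1-1/e$. In that event, let $h$ be the node chosen by the second test. If that test finds nothing, then $h$ is adjacent to all other nodes of $W_{x,y}$, so $h\notin\{u,v\}$. The whole cycle then lies in $N(h)$, and the third test succeeds with constant probability.
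\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithms of Lemmas~\ref{lem:nonspecial}, \ref{lem:alt} and \ref{lem:core}, each with its time limit of $\tO(m\Delta)$. Answer yes if any of them does.

If $G$ has no induced 4-cycle, then the hypothesis of Lemma~\ref{lem:core} holds, and all three answer no. If $G$ has an induced 4-cycle on a non-special set, then the first answers yes with high probability, and the other answers do not matter. In the remaining case $G$ has an induced 4-cycle, and every such cycle has exactly two low and two high nodes. The hypothesis of Lemma~\ref{lem:core} again holds. The cycle is an $LHLH$-cycle or an $LLHH$-cycle, so the second or the third algorithm answers yes with high probability.
\end{proof}

\section{Tight Bound for Combinatorial Algorithms}\label{sec:comb}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
For the upper bound, use the proof of Lemma~\ref{lem:nonspecial} with $\delta=\Delta=\lceil\sqrt m\rceil$, and sum over all four-node sets. Now $|H|\le2\sqrt m$. So there are only $O(m^{3/2})$ paths $a-b-c$ with $b,c\in H$. Enumerating them gives $g_H(a,c)$ for every node $a$ and every $c\in H$. This replaces the matrix product, and makes Case 2 apply to all types in which both opposite pairs contain an $H$. The total time is $\tO(m^{3/2})$.

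For the lower bound we reduce from triangle detection. We combine the folklore device of subdividing one side of the triangle with the use of cliques to put chords in unwanted 4-cycles, which also appears in \cite{DV22}. Take a tripartite graph with parts $V_1,V_2,V_3$ of $n$ nodes each. Replace every edge $ab$ with $a\in V_1$ and $b\in V_2$ by a path $a-z_{ab}-b$ through a new node. Make $V_3$ a clique, and keep all other edges. The resulting graph $G$ has $O(n^2)$ edges.

A triangle $abc$ gives the induced cycle $a-z_{ab}-b-c-a$. Conversely, consider an induced 4-cycle of $G$. Since $V_3$ is a clique, each of its two opposite pairs has a node outside $V_3$, and these two nodes are adjacent. Since $V_1\cup V_2$ is independent in $G$, one of them is a new node $z_{ab}$. The cycle therefore contains $a$ and $b$. Its fourth node is another common neighbor of $a$ and $b$, which must lie in $V_3$. This gives a triangle in the original graph.

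A combinatorial $O(m^{3/2-\eps})$-time algorithm, with $0<\eps\le1/2$, would thus detect triangles in $O(n^{3-2\eps})$ time. Vassilevska Williams and Williams \cite{VW18} showed that a truly subcubic combinatorial algorithm for triangle detection yields one for Boolean matrix multiplication. This contradicts the BMM hypothesis.
\end{proof}

\end{document}
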